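# Optimal BPX preconditioners for trimmed isogeometric analysis with hierarchical B-splines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an additive multilevel preconditioner for truncated hierarchical B-splines on trimmed domains. It needs no ghost penalty, and no basis function is removed or extended. On admissible meshes, and for every degree and regularity, the condition number is bounded independently of the number of levels and of the way the boundary cuts the mesh. The arithmetic cost is linear for all planar Lipschitz domains and all semialgebraic Lipschitz solids, in particular for solids bounded by trimmed NURBS. The key fact is that, on semialgebraic domains, diagonal scaling can fail only near a set of codimension two, where we solve exactly. We also prove that such a nonlocal solve is necessary: in three dimensions no Schwarz or multigrid method with local blocks is robust with respect to the cuts, even on a cube.

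## 1. Introduction

Truncated hierarchical B-splines (THB-splines) [13] are a standard tool for local refinement in isogeometric analysis. On an untrimmed patch, the resulting linear systems can be solved optimally. Bracco, Cho, Giannelli and Vázquez [3] proved that a BPX preconditioner [4] gives a bounded condition number on admissible meshes, and local multigrid was analyzed in [17]. Most CAD geometries, however, are trimmed, so that the boundary cuts through the mesh. The same happens in immersed methods such as the finite cell method. Basis functions may then keep an arbitrarily small part of their support and become almost linearly dependent. The condition number is unbounded even on a fixed mesh and after diagonal scaling [12].

Optimal solvers are known if the discretization is changed, for instance by extending the B-splines [18] or by adding a ghost penalty [15]. See also [1] for unfitted de Rham complexes. For the unmodified spline space, the leading methods are the Schwarz and multigrid preconditioners of de Prenter et al. [10, 11], whose robustness is supported by experiments. Voet, Möller, Antolin and Vuik [25] recently found counterexamples to the known rules for choosing the Schwarz blocks, and they describe this choice as unsettled. They propose a deflation technique for the cuts and leave aside the dependence on the mesh size. The closest rigorous results that we know are those of Lehrenfeld and Reusken [21] for linear elements, and of Mößner and Reif [23], who proved that normalized tensor-product B-splines are stable in Lebesgue norms once certain critical ones are discarded. To our knowledge, no solver for the full trimmed spline space has been proved to be both optimal and independent of the cuts.

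In this paper we give such a solver, for hierarchical meshes graded as in [3]. It is the sum of a BPX operator scaled as if nothing were trimmed, a Jacobi step, and an exact solve on a set of *critical* basis functions selected by a local test. We prove that the condition number is uniformly bounded on any Lipschitz domain, with natural or weakly imposed essential boundary conditions.

The cost depends on the critical set. On an adaptive mesh a fixed fraction of all basis functions may be cut, and in three dimensions nested dissection on all of them has superlinear cost. We show that a cut function is not critical if each component of the normal varies by a bounded factor near its support, however small the cut is. For a semialgebraic domain this holds away from a set of codimension two. In three dimensions the critical functions therefore follow finitely many curves, and we prove that their matrix can be factorized with linear cost. The conclusion is Theorem 4.12.

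The exact solve cannot be localized. We show that, when an edge of a cube protrudes by $\varepsilon$ through a grid plane, every Schwarz method whose blocks do not extend along the whole edge has condition number at least of order $\varepsilon^{-2}$, even with an exact solve on the next coarser level. Thus, in three dimensions, the block selection problem of [25] has no local solution.

As in [3], our constants depend on the degree. Operation counts refer to exact arithmetic.

Section 2 introduces hierarchical splines on trimmed domains, and Section 3 defines the preconditioner. Section 4 contains the analysis, and Section 5 the counterexample.

We write $a\lesssim b$ if $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$. The constant $C$ may depend on the dimension, the degree, the admissibility class, the diameter and Lipschitz character of the domain, and the constants in Section 3.1. For semialgebraic domains it may also depend on the number and degrees of the defining polynomials. It never depends on the number of levels, or on the position and orientation of the domain in the grid. Distances are taken in the maximum norm, and cubes are open and parallel to the axes unless stated otherwise.

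## 2. Splines on trimmed domains

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. In isogeometric analysis it is the trimmed parametric domain. We fix $t_0\in(0,1]$ and finitely many *charts*. Each consists of orthonormal coordinates $y=(y',y_d)$, an open box $Y=Y'\times(-H,H)$, and a Lipschitz function $\varphi:Y'\to(-H,H)$ with
$$\Omega\cap Y=\{y\in Y: y_d<\varphi(y')\}.$$
Every Euclidean ball of radius $t_0$ centered on $\partial\Omega$ lies in one of the boxes.

### 2.1. Tensor-product B-splines

Fix a degree $p\ge1$ and a regularity $0\le r\le p-1$, and let $h_\ell=2^{-\ell}$ for $\ell\geq 0$. The *cells* of level $\ell$ are the open cubes of the grid $h_\ell\mathbb Z^d$. Let $\mathcal B^\ell$ be the set of tensor-product B-splines on $\mathbb R^d$ of degree $p$ with knots $h_\ell\mathbb Z$, each repeated $p-r$ times. The case $r=0$ gives $C^0$ finite elements.

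For $B\in\mathcal B^\ell$, the set $S(B):=\{B>0\}$ is an open box with sides at most $(p+1)h_\ell$. The B-splines of one level form a nonnegative partition of unity. Those that do not vanish on a cell form a basis there of $\mathbb Q_p$, the polynomials of degree at most $p$ in each variable. Each $B\in\mathcal B^\ell$ is a combination, with positive coefficients, of B-splines $\beta\in\mathcal B^{\ell+1}$ with $S(\beta)\subseteq S(B)$. A spline $u=\sum_{B\in\mathcal B^\ell}\mu_BB$ of level $\ell$ satisfies
$$\|u\|_0^2\simeq h_\ell^d\sum_B\mu_B^2,\qquad |\mu_B|\lesssim [u]_B, \tag{2.1}$$
where $\|\cdot\|_0$ is the norm of $L^2(\mathbb R^d)$ and $[u]_B$ is the mean of $|u|$ over $S(B)$.

We use the classical multilevel characterization of $H^1$, see [9, 24] and, in the isogeometric setting, [6].

**Lemma 2.1.** *For any splines $u_\ell$ of level $\ell\geq 0$,*
$$\Big\|\sum_\ell u_\ell\Big\|_{H^1(\mathbb R^d)}^2\lesssim\sum_\ell h_\ell^{-2}\|u_\ell\|_0^2 .$$
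*Every $U\in H^1(\mathbb R^d)$ has an expansion $U=\sum_\ell u_\ell$ with $\sum_\ell h_\ell^{-2}\|u_\ell\|_0^2\lesssim\|U\|^2_{H^1(\mathbb R^d)}$.*

### 2.2. Hierarchical B-splines

Let $\Omega=\Omega^0\supseteq\Omega^1\supseteq\cdots$, with $\Omega^\ell=\emptyset$ for $\ell>L$, where $\Omega^{\ell+1}$ is the intersection of $\Omega$ with a union of closed cells of level $\ell$. The mesh is *uniform* if $\Omega^L=\Omega$.

A cell $K$ of level $\ell$ is *active* if $\emptyset\ne K\cap\Omega\subseteq\Omega^\ell\setminus\Omega^{\ell+1}$. In that case $E=K\cap\Omega$ is an *element*, of level $\ell(E)=\ell$ and size $h_E=h_\ell$. The closures of the elements cover $\overline\Omega$, and we set $h(x):=\max\{h_E:x\in\overline E\}$.

As in [8], B-splines are selected according to their trimmed supports:
$$\mathcal F^\ell:=\{B\in\mathcal B^\ell:\emptyset\ne S(B)\cap\Omega\subseteq\Omega^\ell\},\qquad \mathcal V:=\operatorname{span}\Big\{B|_\Omega:B\in\bigcup_\ell\mathcal F^\ell\Big\},\qquad N:=\dim\mathcal V .$$
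Let $\Pi_\ell$ be the operator that expands a spline of level at most $\ell$ in $\mathcal B^\ell$ and keeps only the terms in $\mathcal F^\ell$. If $B\in\mathcal F^\ell$ and $S(B)$ contains an active cell $K$ of level $\ell$, then
$$T:=(I-\Pi_L)\cdots(I-\Pi_{\ell+1})B$$
is a THB-spline. We write $\ell(T)=\ell$, $h_T=h_\ell$ and $B_T=B$. We fix one such cell $K_T=K$ and denote its center by $x_T$. The set of all THB-splines is $\mathcal T$.

The next lemma is the preservation of coefficients of [14]. We include the proof in our setting.

**Lemma 2.2.** *The restrictions to $\Omega$ of the THB-splines form a basis of $\mathcal V$. The coefficient $c_T(w)$ of $T$ in $w\in\mathcal V$ equals the coefficient of $B_T$ when the polynomial $w|_{K_T\cap\Omega}$ is expanded on $K_T$ in B-splines of level $\ell(T)$.*

*Proof.* The difference $B_T-T$ lies in the span of the $\mathcal F^j$ with $j>\ell(T)$. If $B\in\mathcal F^\ell$ is not of the form $B_T$, then $S(B)\cap\Omega\subseteq\Omega^{\ell+1}$, so $B|_\Omega$ lies in the span of $\mathcal F^{\ell+1}$. Downward induction on $\ell$ shows that $\mathcal T$ spans $\mathcal V$.

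Let $\ell=\ell(T)$. The functions in $\mathcal F^j$, $j>\ell$, vanish on $K_T\cap\Omega$. On this set, a function $T'\in\mathcal T$ therefore vanishes if $\ell(T')>\ell$, equals $B_{T'}$ if $\ell(T')=\ell$, and is a combination of $\mathcal B^\ell\setminus\mathcal F^\ell$ if $\ell(T')<\ell$. Hence the functionals in the statement are dual to $\mathcal T$. ∎

### 2.3. Admissible meshes

**Definition 2.3.** The mesh is *admissible* of class $m\ge1$ if $S(B)\cap\Omega^{\ell+m}=\emptyset$ for all $\ell$ and all $B\in\mathcal B^\ell\setminus\mathcal F^\ell$.

We assume admissibility from now on. It places no condition on the cuts. Indeed, take a mesh on a box containing $\Omega$ that is strictly $\mathcal T$-admissible of class $m+1$ in the sense of [3, 5]. This means that a B-spline of level $\ell$ that overlaps the subdomain of level $\ell+m$ is supported in the subdomain of level $\ell$. The restriction of that mesh to $\Omega$ is then admissible of class $m$.

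**Lemma 2.4.**

*(a) If two elements satisfy $\operatorname{dist}(E,E')<h_E/4$, then $\ell(E')\le\ell(E)+m$. Consequently,*
$$h(x)\lesssim h_\ell+\operatorname{dist}(x,\Omega^\ell)\qquad\text{for } x\in\overline\Omega. \tag{2.2}$$

*(b) Let $T\in\mathcal T$ have level $\ell$. The elements on which $T$ is not identically zero have levels between $\ell$ and $\ell+m$. Moreover, $T$ is a spline of level $\ell+m$ whose B-spline coefficients lie between $0$ and those of $B_T$.*

*Proof.* (a) Let $\ell=\ell(E)$, and take $x\in E$ and $y\in E'$ at distance less than $h_{\ell+1}/2$. Take a vertex of level $\ell+1$ nearest to $x$, and $B\in\mathcal B^{\ell+1}$ positive at that vertex. Then $x,y\in S(B)$. Since $x\notin\Omega^{\ell+1}$, we have $B\notin\mathcal F^{\ell+1}$, and so $y\notin\Omega^{\ell+m+1}$. Estimate (2.2) follows because every point of $\Omega^j$ lies in the closure of an element of level at least $j$.

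(b) Refinement has nonnegative coefficients and truncation sets some of them to zero. Hence $0\le T\le B_T$, and $T$ vanishes on $\Omega\setminus\Omega^\ell$. By admissibility, $(I-\Pi_{\ell+1})B_T$ and all its further truncations vanish on $\Omega^{\ell+m+1}$. They therefore contain no term in $\mathcal F^j$ for $j>\ell+m$, and truncation at those levels has no effect. ∎

Let $\omega_T$ be the union of the elements whose closure meets the closure of an element on which $T$ is not identically zero. By Lemma 2.4, these elements have size $\simeq h_T$ and lie within distance $\lesssim h_T$ of $x_T$. Thus each $\omega_T$ contains a bounded number of elements, and each element lies in a bounded number of the sets $\omega_T$.

## 3. The additive multilevel preconditioner

### 3.1. Problem setting

Let $\Gamma_D\subseteq\partial\Omega$ be closed, possibly empty. We assume that its part within distance $t\le1$ of any of its points has surface measure $\gtrsim t^{d-1}$. We consider the equation $Au=b$, where $A:\mathcal V\to\mathcal V'$ is induced by a symmetric bilinear form $a$ with the following properties.

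**(A1) Norm equivalence.** For all $v\in\mathcal V$,
$$\|v\|_A^2:=a(v,v)\simeq\|v\|_{H^1(\Omega)}^2+\int_{\Gamma_D}h^{-1}v^2 .$$

**(A2) Locality.** There is a constant $c_0$ such that $a(T,T')\ne0$ implies $h_{T'}\le c_0h_T$ and $|x_T-x_{T'}|\le c_0h_T$.

For $\Gamma_D=\emptyset$ this covers the plain Galerkin discretization of a reaction–diffusion problem with natural boundary conditions, also after pull-back by a bi-Lipschitz geometry map. For $\Gamma_D\ne\emptyset$, the norm in (A1) is that of the boundary penalty method used in [10] and of the Nitsche method with stabilized flux of [7]. It gives no control of $v$ outside $\Omega$.

We also use the scaled norms
$$\|w\|_{h,\omega}^2:=\int_\omega\big(|\nabla w|^2+h^{-2}w^2\big),\qquad \|w\|_h:=\|w\|_{h,\Omega}.$$
We have
$$\|T\|_A\lesssim\|T\|_h,\qquad \Big\|\sum_T\gamma_TT\Big\|_A^2\lesssim\sum_T\gamma_T^2\|T\|_A^2 . \tag{3.1}$$
The first bound follows from the trace inequality
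$$\|v\|^2_{L^2(\partial\Omega)}\lesssim t^{-1}\|v\|_{L^2(\Omega)}^2+t\|\nabla v\|^2_{L^2(\Omega)},\qquad 0<t\le1,$$
because $h\simeq h_T$ wherever $T\neq0$ in $\overline\Omega$. The second follows from (A1) and the bounded overlap of the THB-splines.

### 3.2. The parallel subspace corrections

Let $\mathcal F_0^\ell:=\{B\in\mathcal F^\ell:S(B)\cap\Gamma_D=\emptyset\}$. Given a set $\mathcal C\subseteq\mathcal T$ and $g\in\mathcal V'$, let $A_{\mathcal C}^{-1}g$ be the Galerkin solution in $\operatorname{span}\mathcal C$ with right-hand side $g$. The preconditioner is
$$P_{\mathcal C}\,g:=\sum_{\ell=0}^Lh_\ell^{2-d}\sum_{B\in\mathcal F_0^\ell}\langle g,B\rangle B+\sum_{T\in\mathcal T\setminus\mathcal C}\frac{\langle g,T\rangle}{a(T,T)}\,T+A_{\mathcal C}^{-1}g . \tag{3.2}$$
Combining a smoother with a simpler multilevel operator is the principle of the auxiliary space method [26]. Coarse functions that avoid the Dirichlet boundary were used in [20].

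By the standard identity for additive methods [27, Lemma 2.4],
$$\langle P_{\mathcal C}^{-1}v,v\rangle=\min\Big\{\sum_\ell\sum_{B\in\mathcal F^\ell_0}h_\ell^{d-2}\mu_B^2+\sum_{T\notin\mathcal C}\gamma_T^2\|T\|_A^2+\|v_{\mathcal C}\|_A^2\Big\}. \tag{3.3}$$
The minimum is over all representations $v=\sum\mu_BB+\sum\gamma_TT+v_{\mathcal C}$ on $\Omega$ with $v_{\mathcal C}\in\operatorname{span}\mathcal C$.

**Definition 3.1.** For $T\in\mathcal T$ let
$$\sigma_T:=\min\{\|w\|_{h,\omega_T}:w\in\mathcal V,\ c_T(w)=1\}\,/\,\|T\|_h .$$
For $0<\tau\le1$, the set of *critical functions* is $\mathcal C_\tau:=\{T\in\mathcal T:\sigma_T<\tau\}$.

The number $\sigma_T$ is the sine of the angle, on $\omega_T$, between $T$ and the span of the other basis functions. It is obtained from a least squares problem of bounded size.

## 4. Analysis of the preconditioner

We first bound the condition number in terms of $\tau$. We then locate the critical functions and count the operations.

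### 4.1. Stability of the decomposition

Let $\mathcal D^\ell$ be the set of $B\in\mathcal B^\ell$ such that $S(B)$ meets both $\Gamma_D$ and $\Omega^\ell$. We start with an inequality of Hardy type.

**Lemma 4.1.** *For $U\in H^1(\mathbb R^d)$,*
$$\sum_\ell\sum_{B\in\mathcal D^\ell}h_\ell^{d-2}[U]_B^2\lesssim\|\nabla U\|_0^2+\int_{\Gamma_D}h^{-1}U^2 .$$

*Proof.* For $x\in\partial\Omega$, let $e(x)$ be the unit vector in the direction $-y_d$ of the first chart that contains the ball of radius $t_0$ around $x$. Fubini's theorem in each chart gives
$$\int_{\partial\Omega}\int_0^{t_0}F(x+te(x))\,dt\,dx\lesssim\int_{\mathbb R^d}F\qquad\text{for }F\ge0. \tag{4.1}$$
Let $M$ be the Hardy–Littlewood maximal function of $|\nabla U|$, so that $\|M\|_0\lesssim\|\nabla U\|_0$. For almost every $y$ and every cube $Q\ni y$, the mean of $|U-U(y)|$ over $Q$ is $\lesssim\operatorname{diam}(Q)M(y)$.

For $B\in\mathcal D^\ell$, let $\Gamma_B$ be the part of $\Gamma_D$ within distance $h_\ell$ of a chosen point of $S(B)\cap\Gamma_D$. Let $J_\ell=(t_0h_\ell/2,\,t_0h_\ell)$. For almost all $(x,t)\in\Gamma_B\times J_\ell$, the point $y=x+te(x)$ satisfies $[U]_B\lesssim|U(y)|+h_\ell M(y)$. Since $\Gamma_B\times J_\ell$ has measure $\gtrsim h_\ell^d$,
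$$h_\ell^{d-2}[U]_B^2\lesssim\int_{\Gamma_B}\int_{J_\ell}\big(t^{-2}U(y)^2+M(y)^2\big)\,dt\,dx .$$
The sets $\Gamma_B\times J_\ell$ of all levels have bounded overlap. On each of them $t\ge c\,h(x)$ for some $c\gtrsim1$, by (2.2). The sum in the statement is therefore bounded by a multiple of
$$\|M\|_0^2+\int_{\Gamma_D}\int_{c\,h(x)}^{t_0}t^{-2}U(x+te(x))^2\,dt\,dx .$$
By Hardy's inequality for $t\mapsto U(x+te(x))-U(x)$, the inner integral is
$$\lesssim h(x)^{-1}U(x)^2+\int_0^{t_0}|\nabla U(x+te(x))|^2\,dt .$$
We conclude with (4.1). ∎

**Proposition 4.2.** *For every $v\in\mathcal V$ there is $\tilde v=\sum_\ell\sum_{B\in\mathcal F_0^\ell}\mu_BB$ such that*
$$\sum_\ell\sum_{B\in\mathcal F_0^\ell}h_\ell^{d-2}\mu_B^2+\|v-\tilde v\|_h^2\lesssim\|v\|_A^2 .$$

*Proof.* Extend $v$ to $U$ with $\|U\|_{H^1(\mathbb R^d)}\lesssim\|v\|_{H^1(\Omega)}$, and expand $U=\sum_\ell u_\ell$ as in Lemma 2.1. Set
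$$U_\ell:=\sum_{j\le\ell}u_j=\sum_{B\in\mathcal B^\ell}\lambda_BB,\qquad g_\ell:=\sum_{B\in\mathcal D^\ell}\lambda_BB,\qquad U_{-1}=g_{-1}=0 .$$
Since $h_\ell^{-1}\|U-U_\ell\|_0\le\sum_{j>\ell}2^{\ell-j}h_j^{-1}\|u_j\|_0$, Young's inequality gives $\sum_\ell h_\ell^{-2}\|U-U_\ell\|_0^2\lesssim\|v\|_A^2$. By (2.1),
$$|\lambda_B|\lesssim[U]_B+h_\ell^{-d/2}\|U-U_\ell\|_{L^2(S(B))},$$
and Lemma 4.1 yields $\sum_\ell h_\ell^{-2}\|g_\ell\|_0^2\lesssim\|v\|_A^2$.

Let $u_\ell':=(U_\ell-g_\ell)-(U_{\ell-1}-g_{\ell-1})$. As $g_\ell=0$ for $\ell>L$, we obtain
$$U=\sum_\ell u_\ell',\qquad \sum_\ell h_\ell^{-2}\|u_\ell'\|_0^2\lesssim\|v\|_A^2 .\tag{4.2}$$
No $\beta\in\mathcal F^\ell\setminus\mathcal F_0^\ell$ occurs in $u'_\ell$. Indeed, $\beta$ belongs to $\mathcal D^\ell$, and every $B\in\mathcal B^{\ell-1}$ with $S(B)\supseteq S(\beta)$ belongs to $\mathcal D^{\ell-1}$. Hence $\tilde v:=\sum_\ell\Pi_\ell u_\ell'$ has the required form. The bound on its coefficients follows from (2.1) and (4.2), and Lemma 2.1 then gives $\|\nabla(v-\tilde v)\|_{L^2(\Omega)}\lesssim\|v\|_A$.

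Finally, $v-\tilde v=\sum_{\ell\geq 0} z_\ell$ on $\Omega$, where $z_\ell:=(I-\Pi_\ell)u'_\ell$ satisfies $\|z_\ell\|_0\lesssim\|u_\ell'\|_0$. By admissibility $z_\ell$ vanishes on $\Omega^{\ell+m}$. Thus, almost everywhere in $\Omega$,
$$h^{-2}(v-\tilde v)^2\le\Big(\sum_{\ell:\,h_\ell\le2^mh}\frac{h_\ell^2}{h^2}\Big)\sum_\ell h_\ell^{-2}z_\ell^2\lesssim\sum_\ell h_\ell^{-2}z_\ell^2 .$$
We integrate and use (4.2). ∎

**Theorem 4.3.** *For any $\mathcal C\subseteq\mathcal T$ we have $\lambda_{\max}(P_{\mathcal C}A)\lesssim1$. If $\mathcal C\supseteq\mathcal C_\tau$, then $\lambda_{\min}(P_{\mathcal C}A)\gtrsim\tau^2$.*

*Proof.* In any representation of $v$ as in (3.3), the first sum vanishes on $\Gamma_D$. Lemma 2.1, (2.1), (A1) and (3.1) then give $\|v\|_A^2\lesssim\langle P_{\mathcal C}^{-1}v,v\rangle$.

For the converse, take $\tilde v$ from Proposition 4.2 and let $w=v-\tilde v$. Set $\gamma_T=c_T(w)$ for $T\notin\mathcal C$. By (3.1) and Definition 3.1,
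$$\sum_{T\notin\mathcal C}\gamma_T^2\|T\|_A^2\lesssim\tau^{-2}\sum_{T\notin\mathcal C}\|w\|_{h,\omega_T}^2\lesssim\tau^{-2}\|w\|_h^2\lesssim\tau^{-2}\|v\|_A^2 .$$
The function $v_{\mathcal C}:=v-\tilde v-\sum_{T\notin\mathcal C}\gamma_TT$ lies in $\operatorname{span}\mathcal C$. Since $\|\tilde v\|_A\lesssim\|v\|_A$, the triangle inequality and (3.1) give $\|v_{\mathcal C}\|_A\lesssim\tau^{-1}\|v\|_A$. The claim follows from (3.3). ∎

### 4.2. Stability of the cut basis functions

**Definition 4.4.** The domain is *$\Lambda$-flat* in a cube $Q$ if there is $f\in C^1(Q)$ with $\Omega\cap Q=\{f<0\}$ and
$$\sup_Q|\partial_kf|\le\Lambda\inf_Q|\partial_kf|,\qquad k=1,\dots,d .$$

Different derivatives may have very different sizes, and some may vanish identically. The domain is $1$-flat in any cube where it coincides with a half-space, and in any cube contained in $\Omega$.

Let $Q_T$ be the cube with center $x_T$ and side $2(p+1)h_T$. The next result is related to the estimates for tensor-product B-splines in [23], and to the case studies of diagonal scaling in [25].

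**Proposition 4.5.** *If $\Omega$ is $\Lambda$-flat in $Q_T$, then $\sigma_T\ge c(d,p,m,\Lambda)>0$.*

*Proof.* Hidden constants may depend on $\Lambda\geq 1$ in this proof. Given $w\in\mathcal V$, we must show that $|c_T(w)|\,\|T\|_h\lesssim\|w\|_{h,\omega_T}$.

After a dilation, a translation and reflections of coordinates, we may assume that $K_T=(0,1)^d$, that $h\simeq1$ on $\omega_T$, and that $\nu_k\le\partial_kf\le\Lambda\nu_k$ with $\nu_k\ge0$. Since $K_T$ meets $\Omega$ and $f$ is nondecreasing in each variable, $\delta:=-f(0)$ is positive, and so $0\in\Omega$. For $x\in Q_T$, the mean value theorem gives
$$f(x)=-\delta+\sum_k\tilde\nu_kx_k\quad\text{for some }\tilde\nu_k\in[\nu_k,\Lambda\nu_k]. \tag{4.3}$$

Let $q=\sum_\alpha q_\alpha x^\alpha\in\mathbb Q_p$ coincide with $w$ on $K_T\cap\Omega$. By Lemma 2.2, $c_T(w)=\sum_\alpha\lambda_\alpha q_\alpha$, where $\lambda_\alpha$ is the coefficient of $B_T$ in $x^\alpha$ and $|\lambda_\alpha|\lesssim1$. Fix $\alpha$ with $\lambda_\alpha\ne0$ and define
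$$I:=\{k:\alpha_k>r\},\qquad\delta_I:=\delta+\sum_{k\notin I}\nu_k .$$
Let $\rho_k:=\min\{1,\delta_I/\nu_k\}$ if $k\in I$ and $\nu_k>0$, and $\rho_k:=1$ otherwise. With
$$\Theta:=\frac{\rho^\alpha(\rho_1\cdots\rho_d)^{1/2}}{\min_k\rho_k},$$
it suffices to prove that
$$\|T\|_h\lesssim\Theta\qquad\text{and}\qquad|q_\alpha|\,\Theta\lesssim\|w\|_{h,\omega_T}. \tag{4.4}$$

*First bound.* Among the univariate B-splines that do not vanish on $(0,1)$, exactly $p-r$ have a support starting at $0$. They vanish there to the exact orders $r+1,\dots,p$. For $j>r$, the monomial $t^j$ is therefore a combination on $(0,1)$ of those with order at least $j$.

Since $\lambda_\alpha\ne0$, it follows that for $k\in I$ the $k$th factor of $B_T$ vanishes for $t\le0$, and vanishes to order at least $\alpha_k$ at $0$. By nonnegativity, the same holds for every B-spline that occurs in a refinement of this factor. Lemma 2.4(b) now gives, almost everywhere on $S(B_T)$,
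$$|T|+\sum_{j\notin I}|\partial_jT|\lesssim\prod_{k\in I}x_k^{\alpha_k},\qquad|\partial_jT|\lesssim x_j^{-1}\prod_{k\in I}x_k^{\alpha_k}\quad(j\in I).$$
Let $x\in S(B_T)\cap\Omega$. Then $x_k>0$ for $k\in I$, and $-p<x_k<p+1$ for all $k$. From $f(x)<0$ and (4.3) we obtain $\sum_{k\in I}\nu_kx_k\le p\Lambda\delta_I$. Hence $0<x_k\lesssim\rho_k$ for $k\in I$, and $S(B_T)\cap\Omega$ has volume $\lesssim\rho_1\cdots\rho_d$. Since $\alpha_k\geq 1$ for $k\in I$, this proves the first bound in (4.4).

*Second bound.* Let $\eta=2^{-m}$ and $\theta=\eta/(2d\Lambda)$, and consider the boxes
$$D:=\prod_{k\in I}(0,\theta\rho_k)\times\prod_{k\notin I}(-\eta,-\eta/2)\ \subseteq\ O:=\prod_{k\in I}(0,\eta)\times\prod_{k\notin I}(-\eta,0).$$
For $x\in D$, (4.3) gives $f(x)<-\eta\delta_I/2+d\Lambda\theta\delta_I=0$. Thus $D\subseteq\Omega$.

Since $0\in\Omega$, some element $E'$ meets $O$ and has $0$ in its closure. Then $E'\subseteq\omega_T$, and $\ell(E')\le\ell(T)+m$ by Lemma 2.4(a). As $O$ is a cell of level $\ell(T)+m$, it follows that $O\cap\Omega\subseteq E'$. So $w$ coincides on $O\cap\Omega$ with a polynomial $\hat q\in\mathbb Q_p$.

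Near $0$, the function $w$ is a sum of products of univariate $C^r$ splines, and $\alpha_k\le r$ for $k\notin I$. Therefore $\partial^\alpha w$ has the same limit at $0$ from $O$ as from $K_T$, which means that $\hat q_\alpha=q_\alpha$.

The substitution $x_k=\rho_k\xi_k$ maps $D$ to a box that depends only on $I$, $\eta$ and $\theta$. By equivalence of norms, every $z=\sum_\gamma z_\gamma x^\gamma\in\mathbb Q_p$ satisfies
$$|z_\gamma|\,\rho^\gamma(\rho_1\cdots\rho_d)^{1/2}\lesssim\|z\|_{L^2(D)} .$$
If $\min_k\rho_k=1$, we take $z=\hat q$ and $\gamma=\alpha$. Otherwise the minimum is attained at some $j\in I$, and we take $z=\partial_j\hat q$ and $\gamma=\alpha-e_j$. In both cases we obtain the second bound in (4.4). ∎

### 4.3. Location of the critical functions

A set is *semialgebraic* if it is a finite Boolean combination of sets defined by polynomial inequalities. Solids bounded by finitely many trimmed NURBS surfaces are semialgebraic, and so are their preimages under NURBS maps.

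We use the following standard facts [2, Chapter 2]. A semialgebraic function on an open set is $C^1$ outside the zero set of a nonzero polynomial. Its partial derivatives are semialgebraic there. Every semialgebraic function $g$ satisfies an identity $\sum_j\psi_jg^j=0$, with polynomials $\psi_j$ not all zero. By quantifier elimination, all the degrees are bounded in terms of the number and degrees of the defining polynomials.

We write $tQ$ for the concentric dilation of a cube $Q$ by the factor $t$.

**Lemma 4.6.** *Let $g$ be continuous on a cube $Q'\subset\mathbb R^{d-1}$ and satisfy $\sum_{j=0}^n\psi_jg^j=0$, where the $\psi_j$ are polynomials of degree at most $n$, not all zero. Assume that each $\psi_j$, and each of its first derivatives, either vanishes identically or has no zero in $3Q'$. Then $\sup_{Q'}|g|\le\Lambda\inf_{Q'}|g|$, where $\Lambda$ depends only on $n$ and $d$.*

*Proof.* Discard the $\psi_j$ that vanish identically. Each remaining $|\psi_j|$ is monotone in every variable on $3Q'$. Its infimum over $Q'$ is thus at least its supremum over one of the corner cubes of $3Q'$ congruent to $Q'$. By equivalence of norms on polynomials, $|\psi_j|\simeq\Psi_j$ on $Q'$ for a number $\Psi_j>0$.

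At a point where $g\ne0$, the vanishing sum $\sum_j\psi_jg^j$ has at least two nonzero terms. The two largest in modulus differ by a factor at most $n$. Hence $|g|\simeq(\Psi_i/\Psi_j)^{1/(j-i)}$ at that point, for some $i<j$. The range of $|g|$ is therefore contained in the union of $\{0\}$ and at most $(n+1)^2$ compact subintervals of $(0,\infty)$, each with a bounded ratio of endpoints. Since the range is connected, the claim follows. ∎

**Proposition 4.7.** *Let $\Omega$ be semialgebraic. There are constants $\Lambda,C_\Sigma\lesssim1$ and, for each chart, a nonzero polynomial $Z(y')$ of bounded degree with the following property. Let $\Sigma$ consist of one point of $\partial\Omega$ and of the sets*
$$\{(y',\varphi(y')):y'\in Y',\ Z(y')=0\}$$
*of all charts. Then $\Omega$ is $\Lambda$-flat in every cube $Q$ of side $R$ that meets $\Omega$ and satisfies $\operatorname{dist}(Q,\Sigma)\ge C_\Sigma R$.*

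*Proof.* In each chart $\varphi$ is semialgebraic, so it is $C^1$ outside the zero set of a polynomial $Z_0\neq 0$. Let $f=y_d-\varphi(y')$. Its derivatives $g_k=\partial f/\partial x_k$ with respect to the grid coordinates are semialgebraic functions of $y'$ alone. Each satisfies a nontrivial identity $\sum_j\psi_{kj}g_k^j=0$. Let $Z$ be the product of $Z_0$ and of all the nonzero polynomials among the $\psi_{kj}$ and their first derivatives.

If $Q\subseteq\Omega$, there is nothing to prove. Otherwise take $x\in Q\cap\partial\Omega$ and a chart that contains the ball of radius $t_0$ around $x$. Let $Q'$ be the cube in the variables $y'$ with side $2\sqrt d\,R$, centered at the projection of $x$. It contains the projection of $Q$.

Since $R\le\operatorname{diam}(\Omega)/C_\Sigma$, for large $C_\Sigma$ we have $Q\subseteq Y$ and $3Q'\subseteq Y'$. A zero of $Z$ in $3Q'$ would give a point of $\Sigma$ at distance $\lesssim R$ from $x$, which is also excluded for large $C_\Sigma$. Lemma 4.6 now applies to each $g_k$. ∎

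The set $\Sigma$ has dimension at most $d-2$. We call a set $\mathcal C\subseteq\mathcal T$ *$s$-dimensional* if, for every level $\ell$ and every cube $Q$ of side $R\ge h_\ell$,
$$\#\{T\in\mathcal C:\ell(T)=\ell,\ x_T\in Q\}\lesssim(R/h_\ell)^s. \tag{4.5}$$

**Corollary 4.8.** *There is $\tau_0\in(0,1]$, with $\tau_0\gtrsim1$, such that $\mathcal C_\tau$ is $(d-1)$-dimensional for $\tau\le\tau_0$. If $\Omega$ is semialgebraic and $d\in\{2,3\}$, then $\tau_0$ can be chosen so that $\mathcal C_\tau$ is $(d-2)$-dimensional.*

*Proof.* By Proposition 4.5, for a suitable $\tau_0$ every $T\in\mathcal C_\tau$ has $x_T$ within distance $\lesssim h_T$ of $\partial\Omega$. In the semialgebraic case, Proposition 4.7 allows us to replace $\partial\Omega$ by $\Sigma$. Each cell is $K_T$ for at most $(p+1)^d$ functions. It remains to cover the part of $\partial\Omega$, or of $\Sigma$, in a cube of side $R$ by $\lesssim(R/t)^s$ cubes of side $t\le R$.

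For $\partial\Omega$ this holds with $s=d-1$. For $d=2$, the set $\Sigma$ has a bounded number of points. For $d=3$, since $\varphi$ is Lipschitz, it is enough to cover the plane curve $\{Z=0\}$ inside a square of side $\lesssim R$. Take a grid of width $t$ with no line contained in the curve. Each of the $\lesssim R/t$ relevant lines meets the curve in at most $\deg Z$ points. A grid square that meets the curve either has such a point on its boundary or contains one of its boundedly many connected components. This gives $s=1$. ∎

### 4.4. Computational cost

We count arithmetic operations, assuming that the mesh connectivity, the matrix of $a$ and the element matrices of $\|\cdot\|_h$ are given.

**Lemma 4.9.** *Computing all the $\sigma_T$, and applying $A$ and the first two terms of (3.2), takes $\lesssim N$ operations.*

*Proof.* Only the first term of (3.2) needs an argument. Let $\mathcal E^\ell$ be the set of $B\in\mathcal B^\ell$ such that $S(B)$ meets $\Omega^\ell$. For each of them, take the part of $\Omega$ within distance $h_\ell$ of a point of $S(B)\cap\Omega^\ell$. These sets have volume $\gtrsim h_\ell^d$ and bounded overlap for fixed $\ell$, and $h\lesssim h_\ell$ on them by (2.2). Hence
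$$\sum_\ell\#\mathcal E^\ell\lesssim\int_\Omega\ \sum_{\ell:\,h_\ell\gtrsim h}h_\ell^{-d}\lesssim\int_\Omega h^{-d}\le\#\{\text{elements}\}\lesssim N .$$
The last bound holds because $1\in\mathcal V$, so that every element lies in some $\omega_T$.

Let $v_j\in\operatorname{span}\mathcal F_0^j$. By Lemma 2.2, $c_T(\sum_jv_j)$ is the coefficient of $B_T$ in $v_0+\dots+v_{\ell(T)}$. The coefficients of $v_0+\dots+v_\ell$ on $\mathcal E^\ell$ are obtained from those of $v_0+\dots+v_{\ell-1}$ on $\mathcal E^{\ell-1}$ by one refinement step and the addition of $v_\ell$. Thus the map from $(\mu_B)$ to the THB-spline coefficients of $\sum\mu_BB$ costs $\lesssim N$ operations, and so does its transpose. The first term of (3.2) is composed of these two maps and a diagonal scaling. ∎

We factorize the critical block by nested dissection [22]. Call $T\ne T'$ *adjacent* if $a(T,T')\ne0$. By (A2), this graph has bounded degree. The next proof adapts the averaging argument of [16]. Logarithmic separators also occur for the related hyperbolic graphs of [19].

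**Lemma 4.10.** *Let $\mathcal C$ be $s$-dimensional with $s\in\{1,2\}$, and let $c_d=1/(4\cdot6^d)$. Every $W\subseteq\mathcal C$ with $k\geq 1$ members has a partition $W=W_1\cup W_2\cup X$ such that:*

- *no member of $W_1$ is adjacent to a member of $W_2$;*
- *$\#W_1,\#W_2\le(1-c_d)k$;*
- *$\#X\lesssim1+\log k$ if $s=1$, and $\#X\lesssim\sqrt k$ if $s=2$.*

*Proof.* Let $C_1=3^d(p+1)^d$. If $k<4C_1$, take $X=W$. Otherwise, among the dyadic cubes of all sizes that contain $K_T$ for at least $c_dk$ members $T\in W$, let $Q$ have the smallest side $R$. Such cubes exist, since $2^d$ large dyadic cubes contain all the active cells. For $1\le t\le3$ set
$$W^t:=\{T\in W:h_T\le R,\ x_T\in tQ\}.$$
At most $C_1$ members of $W^t$ have $h_T=R$. The others have $K_T$ in one of $6^d$ dyadic cubes of side $R/2$. By minimality of $R$,
$$c_dk\le\#W^t\le k/4+C_1\le k/2 .$$

Let $X^t$ consist of the members of $W^t$ adjacent to a member of $W\setminus W^t$. By (A2), each $T\in X^t$ satisfies $h_T>R/c_0$ or $\operatorname{dist}(x_T,\partial(tQ))\le c_0h_T$. The first case concerns a bounded number of functions. For a given $T$, the second holds on a set of values $t$ of measure $\lesssim h_T/R$. By (4.5),
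$$\int_1^3\#X^t\,dt\lesssim1+\sum_{j\ge0}2^{-j}\min\{k,2^{sj}\}.$$
The right-hand side is $\lesssim1+\log k$ for $s=1$, and $\lesssim\sqrt k$ for $s=2$. We choose $t$ minimizing $\#X^t$, and set $X=X^t$, $W_1=W^t\setminus X$ and $W_2=W\setminus W^t$. ∎

**Proposition 4.11.** *Let $\mathcal C$ have $n$ members. If $\mathcal C$ is $1$-dimensional, then in a suitable ordering the Cholesky factor of $(a(T,T'))_{T,T'\in\mathcal C}$ has $\lesssim n$ nonzero entries and is computed in $\lesssim n$ operations. If $\mathcal C$ is $2$-dimensional, the bounds are $n\log(n+1)$ and $n^{3/2}$.*

*Proof.* The second statement is the theorem of Lipton, Rose and Tarjan [22] for graphs whose subgraphs with $k$ vertices have balanced separators of size $O(\sqrt k)$.

For the first, apply Lemma 4.10 recursively, starting from $\mathcal C$. This gives a tree of nonempty sets $W$ with separators $X(W)$. Within each $W$, number $W_1$ first, then $W_2$, and then $X(W)$. Let $\partial W$ be the set of members of $\mathcal C\setminus W$ adjacent to $W$. They all lie in separators of ancestors of $W$. The column of the Cholesky factor that belongs to $T\in X(W)$ is supported in $X(W)\cup\partial W$. The number of entries and the number of operations are therefore bounded by a multiple of
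$$\sum_W\#X(W)\,\big(\#X(W)+\#\partial W\big)^2. \tag{4.6}$$

Let $b=1/(1-c_d)$, and say that $W$ has class $j$ if $b^j\le\#W<b^{j+1}$. The class decreases strictly from parent to child. Hence the sets of class $j$ are disjoint, and there are at most $nb^{-j}$ of them.

For $W$ of class $j$ and $i>j$, let $n_i(W)$ count the members of $\partial W$ in the separator of the ancestor of $W$ of class $i$, with $n_i(W)=0$ if there is no such ancestor. That separator has $\lesssim1+i$ members, each adjacent to a bounded number of sets of class $j$. Consequently,
$$\sum_{W\text{ of class }j}n_i(W)^2\lesssim nb^{-i}(1+i)^2 .$$
Since $\#\partial W=\sum_{i>j}n_i(W)$, Minkowski's inequality gives
$$\sum_{W\text{ of class }j}(\#\partial W)^2\lesssim nb^{-j}(1+j)^2 .$$
Thus (4.6) is $\lesssim n\sum_j(1+j)^3b^{-j}\lesssim n$. ∎

### 4.5. Main result and discussion

**Theorem 4.12.** *Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, let the mesh be admissible, and assume (A1) and (A2). For every degree $p$, regularity $0\le r<p$ and threshold $0<\tau\le1$, the preconditioner $P=P_{\mathcal C_\tau}$ satisfies*
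$$\kappa(PA)\lesssim\tau^{-2}.$$
*If $\tau\le\tau_0$, then $P$ can be set up, stored and applied with arithmetic cost $\lesssim N$ in each of the following cases:*

*(a) $d=2$;*

*(b) $d=3$ and $\Omega$ is semialgebraic;*

*(c) $d=3$ and the mesh is uniform.*

*In these cases, with $\tau=\tau_0$, the preconditioned conjugate gradient method reduces the energy error by a factor $\epsilon\le1/2$ in $\lesssim N\log(1/\epsilon)$ operations. All constants, including $\tau_0$, are independent of the number of levels and of the cuts.*

*Proof.* The condition number is bounded by Theorem 4.3. By Lemma 4.9, it remains to count the cost of the critical block. In cases (a) and (b), the set $\mathcal C_\tau$ is $1$-dimensional by Corollary 4.8. In case (c) it is $2$-dimensional and has $\lesssim h_L^{-2}\lesssim N^{2/3}$ members. Proposition 4.11 gives the result in all three cases. ∎

The set $\Sigma$ enters only the analysis, since the critical functions are found from element matrices. We have not computed $\tau_0$. The bound on the condition number holds for every $\tau$, so a threshold above $\tau_0$ affects only the cost.

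**Remark 4.13.** The operation count does not include the combinatorial task of finding the elimination ordering. In Lemma 4.10, $Q$ is found by sorting the cells in depth-first order and $t$ by sorting interval endpoints. This takes $O(n\log^2n)$ index operations in total for $n$ critical functions.

**Remark 4.14.** The analysis also explains why plain diagonal scaling often works in practice. With $\mathcal C=\mathcal C_{\tau_0}$ we have $P_\emptyset+A_{\mathcal C}^{-1}\ge P_{\mathcal C}$, and $A_{\mathcal C}^{-1}$ has rank $\#\mathcal C$. By Theorem 4.3 and the min–max principle, all but at most $\#\mathcal C$ eigenvalues of $P_\emptyset A$ are $\simeq1$. For semialgebraic domains and uniform meshes, this leaves $O(1)$ small eigenvalues in two dimensions and $O(N^{1/3})$ in three.

## 5. A counterexample for local smoothers

In case (b) of Theorem 4.12, the critical block may extend along whole curves. We now show that it cannot be replaced by overlapping local blocks.

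Let $d=3$, fix any $p$, $r$ and $L\ge1$, and take the uniform mesh. In this section constants may depend on $L$, but not on $\varepsilon$. In particular, (A1) and the trace inequality give $\|\cdot\|_A\simeq\|\cdot\|_{H^1}$.

In the orthonormal coordinates
$$\xi=\frac{x_1+x_2}{\sqrt2}-\xi_0,\qquad\eta=\frac{x_1-x_2}{\sqrt2}-\eta_0,\qquad\zeta=x_3-h_L,$$
consider the rotated unit cube
$$\Omega_\varepsilon:=\{0<\xi<1,\ \ -\sqrt2<\zeta-\varepsilon+\eta<0,\ \ -\sqrt2<\zeta-\varepsilon-\eta<0\}.$$
Its top edge lies at height $\varepsilon$ above the plane $\zeta=0$, which is a grid plane of level $L$ but not of level $L-1$.

Choose $\xi_0,\eta_0$ so that the projection of this edge onto that plane contains no grid vertex and has no endpoint on a grid line. The projection passes through grid squares $q_1,\dots,q_J$, with $J\ge2^L/\sqrt2$, and consecutive squares share a side. Let $K_j$ be the cell of level $L$ just above $q_j$.

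We say that a subspace $\mathcal W\subseteq\mathcal V$ is *coarse* if it consists of splines of level $L-1$. We say that it is *local* if, for some $j$, all its members vanish on $K_j\cap\Omega_\varepsilon$. A span of B-splines is local unless their supports cover all the cells $K_j$. Let $\pi_{\mathcal W}$ be the $a$-orthogonal projection onto $\mathcal W$.

**Theorem 5.1.** *There is a constant $C$ such that, for all small $\varepsilon>0$, the space $\mathcal V$ on $\Omega_\varepsilon$ contains a function $u\ne0$ with*
$$\|\pi_{\mathcal W}u\|_A\le C\varepsilon\|u\|_A$$
*for every coarse or local subspace $\mathcal W$.*

*Proof.* For $v\in\mathcal V$, let $g_j^+$ and $g_j^-$ be the coefficients of $\zeta^p$ in the polynomials that represent $v$ on $K_j$ and on the cell below it. They belong to $\mathbb Q_p$ in the variables $x_1,x_2$. Since $v$ is the restriction of a continuous tensor-product spline, the jumps $g_j:=g_j^+-g_j^-$ satisfy $g_j=g_{j+1}$ on the common side of $q_j$ and $q_{j+1}$. Below, $|\cdot|$ denotes fixed norms on spaces of polynomials.

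The cell below $K_j$ contains a fixed ball that lies in $\Omega_\varepsilon$ for all small $\varepsilon$. Hence $|g_j^-|\lesssim\|v\|_A$.

The set $K_j\cap\Omega_\varepsilon$ contains a prism $\{\xi\in I_j,\ |\eta|<\varepsilon/2,\ 0<\zeta<\varepsilon/2\}$ with a fixed interval $I_j$. Write $g_j^+=\sum_ig^+_{j,i}(\xi)\eta^i$. The coefficient of $\eta^i\zeta^{p-1}$ in $\partial_\zeta v$ is $p\,g_{j,i}^+$, so scaling the prism gives
$$\varepsilon^{i+p}|g_{j,i}^+|\lesssim\|\partial_\zeta v\|_{L^2(K_j\cap\Omega_\varepsilon)}\lesssim\|v\|_A .$$
The coefficients of $\eta^0,\dots,\eta^{p-1}$ in $g_j$ are therefore $\lesssim\varepsilon^{1-2p}\|v\|_A$.

The polynomial $\eta^p$ has degree $p$ in both $x_1$ and $x_2$. So its constant multiples are the only members of $\mathbb Q_p$ divisible by $\eta^p$. Fix a linear functional $\chi$ on $\mathbb Q_p$ with $\chi(\eta^p)=1$. By finite dimensionality,
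$$|g_j-\chi(g_j)\eta^p|\lesssim\varepsilon^{1-2p}\|v\|_A .$$
As $\eta$ does not vanish identically on the common side of $q_j$ and $q_{j+1}$, it follows that
$$|\chi(g_j)-\chi(g_{j+1})|\lesssim\varepsilon^{1-2p}\|v\|_A. \tag{5.1}$$

Define the functional $\Phi(v):=\chi(g_1)$. It vanishes on coarse subspaces. If $v$ vanishes on $K_j\cap\Omega_\varepsilon$, then $|g_j|=|g_j^-|\lesssim\|v\|_A$, and summing (5.1) gives
$$|\Phi(v)|\lesssim\varepsilon^{1-2p}\|v\|_A .$$
On the other hand, $w=\eta^p\max\{\zeta,0\}^p$ belongs to $\mathcal V$ and satisfies $\Phi(w)=1$. It is supported in a wedge of volume $\varepsilon^2$, on which $|w|+|\nabla w|\lesssim\varepsilon^{2p-1}$. Hence $\|w\|_A\lesssim\varepsilon^{2p}$, and the norm of $\Phi$ on $\mathcal V$ is $\gtrsim\varepsilon^{-2p}$.

Take $u=A^{-1}\Phi$. Then $\|u\|_A$ is the norm of $\Phi$ on $\mathcal V$, and $\|\pi_{\mathcal W}u\|_A$ is its norm on $\mathcal W$. This proves the claim. ∎

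**Corollary 5.2.** *Let $\mathcal W_1,\dots,\mathcal W_n$ be coarse or local subspaces, and let $R_i:\mathcal V\to\mathcal W_i$ be linear maps with $R_i=R_i\pi_{\mathcal W_i}$. Both may depend on $\varepsilon$.*

*(a) If the $R_i$ are $a$-symmetric and positive semidefinite, and $R=\sum_iR_i$ is invertible, then $\kappa(R)\ge(nC^2\varepsilon^2)^{-1}$.*

*(b) If $\|I-R_i\|_A\le1$ for all $i$, then $\|(I-R_n)\cdots(I-R_1)\|_A\ge1-2nC\varepsilon$.*

*Proof.* Let $u$ be as in Theorem 5.1. For (a), we sum the inequalities
$$a(R_iu,u)=a(R_i\pi_{\mathcal W_i}u,\pi_{\mathcal W_i}u)\le\lambda_{\max}(R)\,C^2\varepsilon^2\|u\|_A^2 .$$
For (b), we use $\|R_iu\|_A\le2C\varepsilon\|u\|_A$ in the identity
$$u-(I-R_n)\cdots(I-R_1)u=\sum_i(I-R_n)\cdots(I-R_{i+1})R_iu .\qquad∎$$

Part (a) covers additive Schwarz and BPX methods with arbitrary weights and symmetric local solvers. Part (b) covers multigrid cycles with any fixed number of local smoothing steps, such as the multiplicative Schwarz smoothers of [10]. A robust method of these kinds, with blocks spanned by B-splines, must therefore have a block that covers the whole edge. Such a block contains at least $J/(p+1)^2$ functions, a number of order $N^{1/3}$. By Corollary 4.8, the critical block of Theorem 4.12 has at most this order on uniform meshes, so the order of its size cannot be improved.
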